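\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\norm}{\mathcal{N}}
\newcommand{\trace}{\mathcal{T}}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\hatx}[1]{\widehat{#1}^{\times}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
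\newcommand{\p}{_{\mathfrak{p}}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbk}{\mathbf{k}}
\newcommand{\cond}[1]{\mathfrak{f}_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

\title[A direct proof of an explicit Waldspurger formula]
{A direct proof of an explicit Waldspurger formula\\ for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Waldspurger formula, Hilbert modular forms, theta series}
\subjclass[2010]{Primary: 11F67, 11F41, 11F37}

\begin{abstract}
Sirolli and Tornar\'ia expressed products of central values of quadratic twists
of a Hilbert newform through the Fourier coefficients of a generalized ternary
theta series. We prove their formula by two unfoldings, without appealing to any
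earlier formula for central values. The proof needs fewer hypotheses, and it
corrects a rational factor in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real field $F$ and a normalized cuspidal Hilbert newform $g$ over
$F$ with trivial central character. Write $\id N$ for its level and
$\mathbf 2+2\mbk$ for its weight. When $l,D\in F^\times$ have totally negative
product $\Delta$, put $L_{l,D}(s,g)=L(s,g\otimes\chi^l)\,L(s,g\otimes\chi^D)$.
Sirolli and Tornar\'ia attach to $g$, to $l$ and to a choice $\varepsilon$ of
signs at the primes dividing $\id N$ a quaternionic modular form $\varphi$ and a
theta series $f$ of weight $\mathbf{3/2+k}$. Their main result
\cite[Theorem 7.1]{ST2} is a formula
\[
 L_{l,D}(1/2,g)=c_g\,\frac{c_\Delta}{(-\Delta)^{\mathbf{k+1/2}}}\,
 \frac{\abs{\lambda(-uD,\id a;f)}^2}{\pair{\varphi,\varphi}}
\]
for $D$ of type $\varepsilon$ with $\chi^l$ and $\chi^D$ of coprime conductors.
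Here $\lambda$ denotes a Fourier coefficient, $u$ is a unit, and $(D,\id a)$ and
$(l,\id b)$ are fundamental discriminants.

We give a new proof of this formula (Theorem~\ref{thm:main}), including the
modularity of $f$. All the cases of \cite{ST2} are covered, and three assumptions
made there are dropped: that $\id N$ is non-trivial, that the conductor of
$\chi^D$ is odd, and that the conductor of $\chi^l$ is prime to the different.
We obtain $c_\Delta=\norm(\id a\id b^{-1})$, as in the later article
\cite[Theorem B]{ST3}. The value of $c_\Delta$ printed in \cite{ST2} has to be
corrected to this one; the Epilogue explains why.

The proofs in \cite{ST2,ST3} follow the plan of Gross \cite{Gross}. They start
from the central value formula of Zhang and Xue \cite{Zhang,Xue}, convert its
geometric pairing into a height pairing, and compare two forms supported on
special points, using the results of \cite{ST1}. One could start instead from
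\cite{CST}, which rests on Waldspurger's period formula \cite{Wald} and on the
evaluation of local toric integrals. None of these results is used here. Apart
from the theory of newforms on $\GL_2$ and on quaternion algebras, which is
needed to define $\varphi$, we quote the basic properties of the Weil
representation, the Siegel--Weil formula for binary forms, and the class number
formula.

We show that both sides are multiples of $\abs\Pi^2$ for a toric period $\Pi$.
For the Fourier coefficient this is one unfolding. For the central value it is
another, applied to the theta series of the Brandt matrices. The outline of the
second step (split the quaternion algebra into two planes, apply Siegel--Weil to
one of them, and unfold) is Waldspurger's \cite{Wald}; see also \cite{YZZ,CW}.
It becomes short because we use it only for the characteristic function of the
order, which has three advantages.
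\begin{itemize}
\item The theta series has level exactly $\id N$ and, as in Eichler's work
\cite{Eichler}, its coefficients are the Hecke operators. Its projection to $g$
can be read off, so there is no Shimizu lift to normalize.
\item The unfolded integral needs no local calculation at the primes ramified in
$F(\sqrt\Delta)$, and it is a gamma integral at infinity. At a prime dividing
$\id N$ we discard terms of lower level, a device familiar from \cite{GZ}, and
one Gauss sum over the residue field remains, whatever the exponent of the prime.
\item The Fourier transform of the order gives the Atkin--Lehner signs of
$\varphi$ (compare \cite{Pizer}), which \cite{ST2} takes from local
representation theory.
\end{itemize}

Sect.~\ref{sect:quat} fixes the setting and describes the order locally.
The form $f$ is constructed in Sect.~\ref{sect:theta}. The two unfoldings occupy
Sects.~\ref{sect:special} and~\ref{sect:central}, and Sect.~\ref{sect:main} puts
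them together. Sect.~\ref{sect:central} proves only what \cite{ST2} obtains from
the literature, so a reader who grants Corollary~\ref{coro:sign} and
Proposition~\ref{prop:central} may skip its proofs.

\subsection*{Notation summary}

The symbols $\OO$, $\id d$, $d_F$, $h_F$, $\mba$ and $\A$ stand for the integers,
different, discriminant, class number, set of real places and adeles of $F$.
A hat indicates finite adeles, and the subscript $\mba$ an archimedean component.
Bold exponents are multi-indices, as in
$\xi^\mbk=\prod_{\tau\in\mba}\xi_\tau^{k_\tau}$, and
$\Tr\xi=\sum_{\tau\in\mba}\xi_\tau$. The set $F^\xi$ consists of the elements of
$F^\times$ with the same signs as $\xi$. Norms and traces, reduced or not, are
written $\norm$ and $\trace$, and $\Delta(y)=\trace(y)^2-4\norm(y)$.

For $\xi\in F^\times$, the Hecke character of $F(\sqrt\xi)/F$ is $\chi^\xi$ and
its conductor is $\cond\xi$. We also regard $\chi^\xi$ as a function on ideals.
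If $\zeta\in\hatx F$ generates $\id a$, the pair $(\xi,\id a)$ is a
\emph{discriminant} when $\xi\zeta^2$ lies in $\widehat\OO$ and is a square
modulo $4$. It is \emph{fundamental} when $\xi\id a^2=\cond\xi$.

We write $\psi$ for the standard character of $\A/F$. Thus
$\psi_\mba(b)=e^{2\pi i\Tr b}$, and $\id d\p^{-1}$ is the largest ideal on which
$\psi\p$ is trivial. We use the matrices
\begin{gather*}
 n(b)=\smat{1&b\\0&1},\qquad n^-(c)=\smat{1&0\\c&1},\qquad
 \iota=\smat{0&1\\-1&0},\\
 m(a)=\smat{a&0\\0&a^{-1}},\qquad d(\eta)=\smat{\eta&0\\0&1}.
\end{gather*}
The group $U_0(\id N)\subseteq\GL_2(\widehat\OO)$ consists of the matrices that
are upper triangular modulo $\id N$. Its index is $C(\id N)$, and
$\omega(\id N)$ is the number of primes dividing $\id N$.

\section{Quaternionic modular forms}\label{sect:quat}

Let $\varepsilon_g(\id p)$, for $\id p\mid\id N$, be the Atkin--Lehner
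eigenvalues of $g$. Throughout the article we fix signs $\varepsilon(\id p)$ with
$\varepsilon(\id p)^{v\p(\id N)}=\varepsilon_g(\id p)$; their existence is
Hypothesis Hg of \cite{ST2}. We also fix a fundamental discriminant $(l,\id b)$
with $\cond l$ prime to $2\id N$, and a unit $u\in\OO^\times\cap F^l$. As in
\cite{ST2}, we impose two conditions.
\begin{enumerate}[label=\textbf{Hl\arabic*.}]
\item There is a totally definite quaternion algebra $B/F$, split at the primes
not dividing $\id N$, whose Hasse invariant at each $\id p\mid\id N$ is
\begin{equation}\label{eqn:inv}
 \inv(B\p)=\chi^l(\id p)^{v\p(\id N)}\,\varepsilon_g(\id p).
\end{equation}
\item $\prod_{\tau\in\mba}\sgn(l_\tau)=(-1)^\mbk$.
\end{enumerate}
Finally we fix an order $R\subseteq B$ of reduced discriminant $\id N$, with
Eichler invariants $e(R\p)=\chi^l(\id p)\,\varepsilon(\id p)$ for
$\id p\mid\id N$.

Put $W=B/F$ and $L=R/\OO$. Let $V_\mbk$ be the space of harmonic polynomials on
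$W_\mba$ that are homogeneous of degree $\mbk$, with the action
$(P\cdot\gamma)(y)=P(\gamma y\gamma^{-1})$ of $B_\mba^\times$ and an invariant
inner product. Let $\mathcal M_\mbk(R,1)$ be the space of functions
$\phi:\hatx B\to V_\mbk$ such that $\phi(rx\gamma)=\phi(x)\cdot\gamma$ for
$r\in\hatx F\hatx R$ and $\gamma\in B^\times$. Its height pairing is
\[
 \pair{\phi,\phi'}=\sum_{x\in\cl(R)}\tfrac1{t_x}\pair{\phi(x),\phi'(x)},
\]
where $\cl(R)=\hatx R\backslash\hatx B/B^\times$,
$R_x=B\cap x^{-1}\widehat Rx$ and $t_x=[R_x^\times:\OO^\times]$.

For $\id m$ prime to $\id N$ put
$T_{\id m}\phi(x)=\sum_{h\in\hatx R\backslash H_{\id m}}\phi(hx)$, where
$H_{\id m}$ is the set of elements of $\widehat R$ whose norm generates $\id m$.
These operators commute and are self-adjoint. By the Jacquet--Langlands
correspondence, strong multiplicity one and \cite[Proposition 8.6]{GrossLocal},
the forms on which they have the same eigenvalues as on $g$ make up a line. The
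form $\varphi$, called $\varphi_\varepsilon$ in \cite{ST2}, is a generator of
this line. It is orthogonal to the forms that factor through $\norm$.

It is convenient to write sums over $\cl(R)$ as integrals. Let
$G_B=\hatx B/\hatx F$, and let $\Gamma_B=B^\times/F^\times$, a discrete subgroup.
Give volume $1$ to the image $U_B$ of $\hatx R$ in $G_B$. The space
$G_B/\Gamma_B$ is the quotient of $\hatx B/\hatx\OO B^\times$ by a free action of
$\cl(F)$, and in the latter space the class of $x\in\cl(R)$ has volume $1/t_x$.
Hence every function $\Psi$ on $U_B\backslash G_B/\Gamma_B$ satisfies
\begin{equation}\label{eqn:mass}
 \sum_{x\in\cl(R)}\tfrac1{t_x}\Psi(x)=h_F\int_{G_B/\Gamma_B}\Psi(x)\,dx.
\end{equation}

\subsection*{Local orders}

The next lemma collects the well-known facts about $R$ that we need. We write
$R\p^\sharp$ for the dual of $R\p$ under $\trace(x\bar y)$. For a quadratic
\'etale algebra $E\subseteq B\p$ whose maximal order $\OO_E$ lies in $R\p$, put
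$X\p=\{x\in B\p^\times:x\OO_Ex^{-1}\subseteq R\p\}$.

\begin{lemma}\label{lem:orders}\leavevmode
\begin{enumerate}
\item If $\id p\nmid\id N$, then every $\OO_E$ embeds in $R\p$, and
$X\p=R\p^\times E^\times$ for every embedding. Moreover $R\p^\sharp=R\p$.
\item Let $\id p\mid\id N$, and let $E$ be split if $e(R\p)=1$ and the unramified
field if $e(R\p)=-1$. Then $\OO_E$ embeds in $R\p$. For every embedding there is
$j=j\p\in E^\perp$, normalizing $R\p$, such that $v\p(\norm j)=v\p(\id N)$ and
\[
 R\p=\OO_E\oplus j\OO_E,\qquad R\p^\sharp=j^{-1}R\p,\qquad
 X\p=R\p^\times E^\times\sqcup jR\p^\times E^\times.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The order $R\p$ is the endomorphism ring of a lattice $\Lambda$ of rank two,
so it is self-dual and $\OO_E$ embeds in it. We have $x\in X\p$ exactly when
$x^{-1}\Lambda$ is stable under $\OO_E$. Fractional ideals of $\OO_E$ are
principal, so this means that $x^{-1}\Lambda=a\Lambda$ with $a\in E^\times$.

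(b) By the definition of $e(R\p)$, the quotient of $R\p$ by its radical is
isomorphic to $\OO_E/\id p\OO_E$. Any lift of a generator of this algebra
generates a copy of $\OO_E$. The norm form is unimodular on $\OO_E$, so for every
embedding $R\p=\OO_E\oplus(R\p\cap E^\perp)$. The second summand is an
$\OO_E$-lattice of rank one, say $j\OO_E$. Since $ja=\bar aj$ for $a\in E$ and
$j^2=-\norm j$, the element $j$ normalizes $R\p$, and
$R\p^\sharp=\OO_E\oplus j^{-1}\OO_E=j^{-1}R\p$. In particular $\norm j$ generates
the reduced discriminant.

The two double cosets lie in $X\p$. They are distinct because $j\OO_E$ contains
no unit of $R\p$. Now let $x\in X\p$. Write $\OO_E=\OO\p[\alpha]$ and
$\alpha'=x\alpha x^{-1}$. The elements $r=\alpha'-\bar\alpha$ and
$r'=\alpha'-\alpha$ of $R\p$ satisfy
\[
 \alpha'r=r\alpha,\qquad \alpha'r'=r'\bar\alpha,\qquad
 \norm r+\norm r'=-\Delta(\alpha)\in\OO\p^\times.
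\]
So $r$ or $r'$ is a unit, and accordingly $x\in rE^\times$ or
$x\in r'jE^\times$.
\end{proof}

\section{Weight functions and the theta series}\label{sect:theta}

Weight functions were introduced in \cite{MRVT}. One property determines them up
to a scalar. The centralizer argument below is the one used in
\cite[Lemma 3.1]{ST2}.

\begin{lemma}\label{lem:weight}
Let $\id p\mid\cond l$. The functions $w\p:L\p/\id pL\p\to\C$ such that
\begin{equation}\label{eqn:equiv}
 w\p(r^{-1}yr)=\chi^l\p(\norm r)\,w\p(y)\qquad\forall\,r\in R\p^\times
\end{equation}
form a line. A nonzero one is supported exactly on the classes $y\neq0$ with
$\Delta(y)\in\id p$, where it is constant up to sign. It satisfies
$w\p(\xi y)=\chi^l\p(\xi)\,w\p(y)$ for $\xi\in\OO\p^\times$.
\end{lemma}

\begin{proof}
As $\id p\nmid2\id N$, we may identify $L\p/\id pL\p$ with the traceless
$2\times2$ matrices over $\OO/\id p$, and $\chi^l\p$ is the Legendre symbol on
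units. If $y=0$ or $\Delta(y)\neq0$, then the centralizer of $y$ contains a
quadratic \'etale algebra over $\OO/\id p$, whose norm is surjective. So
$w\p(y)=0$. The other matrices form the conjugacy class of $\smat{0&1\\0&0}$. The
stabilizer of this matrix has square determinants, and conjugation by
$\smat{1&0\\0&\xi}$ multiplies it by $\xi$.
\end{proof}

For each $\id p\mid\cond l$ fix a nonzero $w\p$ with values in $\{0,\pm1\}$. Let
$w$ be the function on $\widehat W$ that equals $\prod_{\id p\mid\cond l}w\p$ on
$\widehat L$ and vanishes elsewhere. For $x\in\hatx B$ and an ideal $\id c$
generated by $\xi\in\hatx F$, put
\[
 w_x(y;\id c)=\chi^l(\xi\,\norm x)\,w(\xi\,xyx^{-1}).
\]
By the lemma this depends only on $\id c$ and on the class of $x$ in
$U_B\backslash G_B$. Also
$w_{x\gamma}(y;\id c)=w_x(\gamma y\gamma^{-1};\id c)$ for $\gamma\in B^\times$,
because $\norm\gamma$ is totally positive. The series denoted
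$f^{l,u}_\varepsilon$ in \cite{ST2} is
\[
 f(z)=\sum_{x\in\cl(R)}\tfrac1{t_x}\sum_{y\in W}
 w_x(y;\id b)\,\varphi(x)(y)\,e^{-\pi i\Tr(u\Delta(y)z/l)}.
\]

\subsection*{The Weil representation}

We recall the following from \cite{Weil} and \cite[\S1]{JL}. A quadratic space
$(V,Q)$ gives a representation $\rho$ of $\SL_2(\A)$, or of its metaplectic
double cover if $\dim V$ is odd, on the Schwartz--Bruhat functions on $V_\A$. At
each place
\begin{gather*}
 \rho(n(b))\phi(y)=\psi(bQ(y))\,\phi(y),\qquad
 \rho(\iota)\phi=\epsilon_V\,\widehat\phi,\\
 \rho(m(a))\phi(y)=\chi_V(a)\,\abs a^{\dim V/2}\,\phi(ay).
\end{gather*}
Here $\widehat\phi$ is the self-dual Fourier transform for $\psi$ and the bilinear
form $Q(y+y')-Q(y)-Q(y')$, and $\abs{\epsilon_V}=\abs{\chi_V(a)}=1$. For
$(B,t\norm)$ we have $\chi_V=1$, and $\epsilon_V$ is the Hasse invariant. For a
ternary space with Gram determinant $\det V$ we have
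$\chi_V=\chi_0\,\chi^{-\det V}$, where $\chi_0$ belongs to $(F,y^2/2)$.

The representation is compatible with orthogonal sums and commutes with
isometries. The functional $\phi\mapsto\sum_{y\in V}\phi(y)$ is invariant under
$\SL_2(F)$. At a real place where $Q$ is positive definite, the product of
$e^{-2\pi Q}$ and a homogeneous harmonic polynomial $P$ has weight
$\dim V/2+\deg P$. Finally, $n^-(c)=\iota^{-1}n(-c)\iota$, and therefore
\begin{equation}\label{eqn:lower}
 \rho(n^-(c))\phi=\phi\quad\text{if $\psi(cQ)=1$ on the support of
 $\widehat\phi$.}
\end{equation}

\subsection*{Modularity}

We use Shimura's forms of half-integral weight \cite[\S3]{Shimura} in adelic
terms. Let $\widehat\Gamma$ be the group of
$\smat{a&b\\c&d}\in\SL_2(\widehat F)$ with $a,d\in\widehat\OO$,
$b\in2\id d^{-1}\widehat\OO$ and $c\in2\id d\id N\widehat\OO$. Each of its local
factors is generated by the matrices $n(b)$, $n^-(c)$ and $m(a)$ that it
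contains. The preimage of $\widehat\Gamma$ in the double cover acts on the
function $1_{\widehat\OO}$, for the space $(F,y^2/2)$, by a character $\upsilon$,
the theta multiplier.

Let $\chi$ be a quadratic character of conductor dividing $4\id N$. A form $f'$ of
weight $\mathbf{3/2+k}$, level $4\id N$ and character $\chi$ corresponds to a
holomorphic automorphic form $f'_\A$ of that weight on which this preimage acts by
$\upsilon\prod_{\id p\mid2\id N}\chi\p(a)$. Put
$h_z=n(\operatorname{Re}z)\,m(\sqrt{\operatorname{Im}z})$. If $\xi\in\hatx F$
generates $\id a$, then the Fourier coefficients at $\id a$ are given by
\begin{equation}\label{eqn:lambda}
 \frac{f'_\A(h_z\,m(\xi))}{(\operatorname{Im}z)^{(\mathbf{3/2+k})/2}}
 =\frac{\chi_0(\xi)\,\chi(\xi)}{\norm(\id a)^{1/2}}
 \sum_{\zeta\in F}\lambda(\zeta,\id a;f')\,e^{\pi i\Tr(\zeta z)}.
\end{equation}
For $\xi=1$ both sides equal $f'(z)$.

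\begin{prop}\label{prop:modularity}
The series $f$ is a cusp form of weight $\mathbf{3/2+k}$, level $4\id N$ and
character $\chi^{-u}$. For $D\in F^{-l}$ and every fractional ideal $\id a$,
\begin{equation}\label{eqn:coeff}
 \norm(\id a)\,\lambda(-uD,\id a;f)=\sum_{x\in\cl(R)}\tfrac1{t_x}
 \sum_{\substack{y\in W\\\Delta(y)=lD}}w_x(y;\id a\id b)\,\varphi(x)(y).
\end{equation}
This vanishes unless $(D,\id a)$ is a discriminant, so $f$ lies in the Kohnen plus
subspace.
\end{prop}

\begin{proof}
Give $W$ the totally positive form $Q=-u\Delta/2l$, for which
$\chi_W=\chi_0\,\chi^{-ul}$. Then $f$ corresponds to the automorphic form of weight
$\mathbf{3/2+k}$
\[
 f_\A(h)=\sum_{x\in\cl(R)}\tfrac1{t_x}\sum_{y\in W}
 \rho(h)\bigl(w_x(\,\cdot\,;\id b)\otimes\varphi(x)\,e^{-2\pi\Tr Q}\bigr)(y).
\]
Up to sign, each $w_x(\,\cdot\,;\id b)$ is the transform of
$\phi=w_1(\,\cdot\,;\id b)$ by an isometry. So the level and the character can be
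checked by applying the generators of $\widehat\Gamma$ to $\phi$.

By Lemma~\ref{lem:weight}, $m(a)$ multiplies $\phi$ by
$\chi_W(a)\chi^l(a)=\chi_0(a)\chi^{-u}(a)$. On the support of $\phi$ the values of
$\Delta$ lie in $\cond l\id b^{-2}\widehat\OO=l\widehat\OO$, so $n(b)$ fixes
$\phi$.

Next let $\widehat\phi(y)\neq0$, and represent $y$ by an element of trace zero.
The bilinear form is then $(2u/l)\trace(y'\bar y)$. Since $\phi$ is periodic under
$l\id b\widehat L$, we get $2y\in(\id b\id d)^{-1}\widehat R^\sharp$. By
Lemma~\ref{lem:orders},
\[
 \Delta(y)=-\norm(2y)\in(\id b\id d)^{-2}\id N^{-1}\widehat\OO
 =l\,(\cond l\id d^2\id N)^{-1}\widehat\OO.
\]
For $\id p\mid\cond l$ the function $\phi\p$ lives on
$\id b^{-1}L\p/\id p\id b^{-1}L\p$. So $\widehat\phi\p$, rescaled by a generator
of $\id b\id d$, is a function on $L\p/\id pL\p$, and it inherits
\eqref{eqn:equiv}. Lemma~\ref{lem:weight} then removes the factor $\cond l$ from
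the last display. By \eqref{eqn:lower}, $n^-(c)$ fixes $\phi$. This proves the
modularity.

As $Q$ is anisotropic, the constant term of $f_\A$ at any $h$ comes from $y=0$. It
is therefore a multiple of $\sum_xt_x^{-1}\chi^l(\norm x)\,\varphi(x)(0)$. If
$\mbk\neq\mathbf0$ every term is zero. If $\mbk=\mathbf0$ the sum is
$\pair{\varphi,\chi^l\circ\norm}=0$. So $f$ is cuspidal.

Substituting the formula for $\rho(m(\xi))$ in \eqref{eqn:lambda} gives
\eqref{eqn:coeff}. If a term there is nonzero and $\xi'$ generates $\id b$, then
$(D\xi^2)(l\xi'^2)$ lies in $\cond l\widehat\OO$ and in $\Delta(\widehat R)$, and
so is a square modulo $4$. The factor $l\xi'^2$ generates the odd ideal $\cond l$
and is a square modulo $4$. Hence $(D,\id a)$ is a discriminant.
\end{proof}

\section{Fourier coefficients and special points}\label{sect:special}

From here on, $D\in F^{-l}$ has conductor $\cond D$ prime to $\cond l\id N$ and is
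of \emph{type $\varepsilon$}, meaning that $\chi^D(\id p)=\varepsilon(\id p)$ for
all $\id p\mid\id N$. Let $(D,\id a)$ be fundamental. Put $\Delta=lD$,
$\id c=\id a\id b$ and $K=F(\sqrt\Delta)$, so that
\begin{equation}\label{eqn:cond}
 \cond\Delta=\cond l\,\cond D=\Delta\,\id c^2.
\end{equation}

We have $\chi^\Delta(\id p)=e(R\p)$ for $\id p\mid\id N$, so $\OO_K$ embeds in
every $R\p$ by Lemma~\ref{lem:orders}. Hence $K$ embeds in $B$, and by the
Skolem--Noether theorem $\OO_K\subseteq R_{x_0}$ for some $x_0\in\hatx B$.
Replacing $R$, $w_x$ and $\varphi(x)$ by $R_{x_0}$, $w_{x_0x}$ and $\varphi(x_0x)$
changes neither $f$ nor $\pair{\varphi,\varphi}$, and the new $w$ is a weight
function up to sign. So we may assume that $\OO_K\subseteq R$. For
$\id p\mid\id N$ we take $j\p$ as in Lemma~\ref{lem:orders}, with $E=K\p$.

Define $G_K$, $\Gamma_K$ and $U_K$ from $K$ and $\OO_K$ as we did from $B$ and
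$R$. The group $U_K=G_K\cap U_B$ is given volume $1$. The proof of
\eqref{eqn:mass} shows that $G_K/\Gamma_K$ has volume
\[
 v_K=\frac{h_K}{h_F\,t_K},\qquad t_K=[\OO_K^\times:\OO^\times],
\]
where $h_K$ is the class number of $K$. The genus character
$\Xi=\chi^l\circ\norm=\chi^D\circ\norm$ of $G_K/\Gamma_K$ is trivial on $U_K$,
because $\cond l$ and $\cond D$ are coprime.

Choose $\omega\in K/F\subseteq W$ with $\Delta(\omega)=\Delta$. By
\eqref{eqn:cond} we have $\id c\,\omega=\OO_K/\OO$. The function
$\varphi_\omega(x)=\varphi(x)(\omega)$ is defined on
$U_B\backslash G_B/\Gamma_K$. For $x\in G_B$ consider the period
\[
 \Pi(x)=\int_{G_K/\Gamma_K}\Xi(a)\,\varphi_\omega(xa)\,da,
\]
and put $\Pi=\Pi(1)$.

\begin{prop}\label{prop:special}
Let $J\subseteq\hatx B$ be the set of the $2^{\omega(\id N)}$ products of distinct
elements $j\p$. Then
\[
 \norm(\id a)\,\lambda(-uD,\id a;f)=\pm\,h_F\sum_{j\in J}\chi^l(\norm j)\,\Pi(j).
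\]
\end{prop}

\begin{proof}
The vectors $y\in W$ with $\Delta(y)=\Delta$ form the orbit of $\omega$ under
$\Gamma_B$, and the stabilizer of $\omega$ is $\Gamma_K$. So \eqref{eqn:coeff} and
\eqref{eqn:mass} unfold to
\[
 \norm(\id a)\,\lambda(-uD,\id a;f)
 =h_F\int_{G_B/\Gamma_K}w_x(\omega;\id c)\,\varphi_\omega(x)\,dx.
\]
If $w_x(\omega;\id c)\neq0$, then $x\OO_Kx^{-1}\subseteq\widehat R+\widehat F$. A
scalar that is the difference of two integral elements is integral, so
$x\OO_Kx^{-1}\subseteq\widehat R$. By Lemma~\ref{lem:orders} the integrand is thus
supported on $\bigsqcup_{j\in J}U_B\,j\,G_K$. It is left invariant under $U_B$,
which $j$ normalizes, and $U_B\backslash U_BG_K=U_K\backslash G_K$. Hence the
integral over the piece indexed by $j$ equals
\[
 \int_{G_K/\Gamma_K}w_{ja}(\omega;\id c)\,\varphi_\omega(ja)\,da
 =w_1(\omega;\id c)\,\chi^l(\norm j)\,\Pi(j).
\]
Finally, let $\xi$ generate $\id c$. Then $\xi\omega\in\widehat L$, and
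$\Delta(\xi\omega)$ has valuation $1$ at each $\id p\mid\cond l$ by
\eqref{eqn:cond}. So $w_1(\omega;\id c)=\pm1$ by Lemma~\ref{lem:weight}.
\end{proof}

\section{Central values and the period}\label{sect:central}

We first fix the normalizations. We view
$\phi\in\mathcal M_{\mathbf2+2\mbk}(\id N)$ as a function on
$\PGL_2(F)\backslash\PGL_2(\A)$, right invariant under $U_0(\id N)$, and put
$\Wh_\phi(h)=\int_{\A/F}\phi(n(b)h)\psi(-b)\,db$. For $\eta\in\A^\times$ the value
$\Wh_\phi(d(\eta))$ is zero unless $\eta_\mba$ is totally positive and the ideal
$\id m=\eta\id d$ is integral. In that case it defines the Fourier coefficient
$A(\id m;\phi)$ by
\[
 \Wh_\phi(d(\eta))=\frac{A(\id m;\phi)}{\norm(\id m)}\,
 \eta_\mba^{\mathbf{1+k}}\,e^{-2\pi\Tr\eta_\mba}.
\]
We have $A(\OO;T_{\id m}\phi)=A(\id m;\phi)$ for $\id m$ prime to $\id N$. The
coefficients of $g$ are real, and $A(\OO;g)=1$. For $\chi=\chi^l$ or $\chi^D$, the
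$L$-function includes its gamma factors:
\[
 L(s,g\otimes\chi)=
 \prod_{\tau\in\mba}\frac{\Gamma(s+k_\tau+1/2)}{(2\pi)^{s+k_\tau+1/2}}\;
 \sum_{\id m}\frac{\chi(\id m)A(\id m;g)}{\norm(\id m)^{s+1/2}}.
\]
We write $L^{\mathrm{fin}}$ when gamma factors are omitted. The Petersson product
is taken for the Haar measure $\abs\eta^{-1}\,db\,d^\times\eta\,d\kappa$ in the
coordinates $h=n(b)d(\eta)\kappa$. Here $\A/F$ and $\hatx\OO$ have volume $1$,
$d^\times\eta_\tau=d\eta_\tau/\abs{\eta_\tau}$, and $d\kappa$ is the probability
measure on $\mathcal K=\SO_2(\R)^\mba\times\GL_2(\widehat\OO)$. In these
coordinates put $\delta(h)=\abs\eta$.

Let $P_\Delta\in V_\mbk$ be defined by $\pair{P,P_\Delta}=P(\omega)$ for all $P$.
It is fixed by $K_\mba^\times$. By homogeneity and invariance under rotations,
$\pair{P_\Delta,P_\Delta}=s_\mbk\,(-\Delta)^\mbk$ with a constant $s_\mbk>0$ that
depends only on the inner product of $V_\mbk$. Following \cite{ST1}, put
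\[
 c(\mbk)=\frac1{s_\mbk}\prod_{\tau\in\mba}
 \frac{2^{2k_\tau+1}(k_\tau!)^2}{(2k_\tau)!}.
\]

\subsection*{The theta series of the order}

Consider functions $\Phi(\beta,t)$ on $B_\A\times\A^\times$ that are
Schwartz--Bruhat in $\beta$ and satisfy $\Phi(\zeta\beta,t)=\Phi(\beta,\zeta^2t)$
for $\zeta\in\A^\times$. Let $\SL_2(\A)$ act on $\Phi(\,\cdot\,,t)$ by the Weil
representation of $(B,t\norm)$, and put
\[
 \rho(d(\eta))\Phi(\beta,t)=\abs\eta\,\Phi(\beta,\eta t).
\]
Conjugation by $d(\eta)$ turns the Weil representation of $t\norm$ into that of
$\eta t\norm$. So this defines an action of $\GL_2(\A)$, as in \cite{Wald}, and
the center acts trivially. For $x,x'\in G_B$, the action commutes with the
translation
\[
 \Phi_{x,x'}(\beta,t)=\Phi\bigl(x\beta x'^{-1},\,t\,\norm(x'x^{-1})\bigr).
\]

We use only one function, $\Phi=\Phi_\mba\prod\p\Phi\p$. It is given by
\begin{align*}
 \Phi_\mba(\beta,t)&=(t\,\norm\beta)^\mbk\,\pair{P_\Delta\cdot\beta,P_\Delta}\,
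 e^{-2\pi\Tr(t\norm\beta)}&&\text{if $t$ is totally positive,}\\
 \Phi\p(\beta,\zeta^2t)&=1_{R\p}(\zeta\beta)&&
 \text{if $t\OO\p=\id d\p^{-1}$ and $\zeta\in F\p^\times$,}
\end{align*}
and it vanishes for all other values of the second variable. The matrix
coefficients of $V_{k_\tau}$ are the spherical harmonics of degree $2k_\tau$ on the
quaternions of norm one. So
$(\norm\beta)^\mbk\pair{P_\Delta\cdot\beta,P_\Delta}$ is a harmonic polynomial of
degree $2\mbk$, and $\Phi_\mba$ has weight $\mathbf2+2\mbk$.

\begin{lemma}\label{lem:local}
The function $\Phi$ is fixed by $U_0(\id N)$. Moreover, let $r=v\p(\id N)>0$ and
$\nu=\norm j\p$.
\begin{enumerate}
\item The Atkin--Lehner element $\smat{0&1\\-\nu&0}\in\GL_2(F\p)$ sends $\Phi$ to
$\inv(B\p)\,\Phi_{j\p,1}$.
\item There are constants $\mu_0,\dots,\mu_r$, with $\mu_r=1$ and
$\mu_{r-1}=\chi^\Delta(\id p)/\norm(\id p)$, such that for
$\kappa=\smat{*&*\\c&*}\in\GL_2(\OO\p)$ we have
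\[
 \rho(\kappa)\Phi\p=\mu_{\min(r,\,v\p(c))}\,\Phi\p
 \qquad\text{on }K\p\times F\p^\times.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We work at one prime, with $t$ generating $\id d\p^{-1}$. Upper triangular
elements of $\GL_2(\OO\p)$ fix $\Phi\p$, by the formulas for $\rho$. The Fourier
transform of $1_{R\p}$ is $[R\p^\sharp:R\p]^{-1/2}\,1_{R\p^\sharp}$, and
$\norm(R\p^\sharp)\subseteq\id N\p^{-1}$ by Lemma~\ref{lem:orders}. So
\eqref{eqn:lower} gives the first claim.

When $r>0$ this Fourier transform is $\abs\nu\,1_{R\p}(j\p\beta)$. The element in
(a) equals $d(\nu^{-1})\,\iota$ modulo the center, and (a) follows.

In (b), the matrix $\kappa$ is the product of an upper triangular element of
$\GL_2(\OO\p)$, an element $n^-(c')$ with $v\p(c')=\min(r,v\p(c))$, and an element
of $U_0(\id p^r)$. The first factor acts on restrictions to
$K\p\times F\p^\times$ and fixes that of $\Phi\p$. So we may take
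$\kappa=n^-(c')$. With $E=K\p$ we have $1_{R\p}=1_{\OO_E}\otimes1_{j\p\OO_E}$. By
\eqref{eqn:lower}, $\kappa$ fixes $1_{\OO_E}$. By Fourier inversion,
$\rho(\kappa)1_{j\p\OO_E}(0)$ is the mean value of $\psi(-c't\,\norm y)$ over
$y\in j\p^{-1}\OO_E$. This depends only on $v\p(c')$, since every unit is a norm
from $\OO_E^\times$, and it is $1$ when $v\p(c')=r$.

When $v\p(c')=r-1$ it is the mean value over $\OO_E/\id p\OO_E$ of a non-trivial
additive character of the norm. Put $q=\norm(\id p)$ and $e=\chi^\Delta(\id p)$.
The norm takes each nonzero value $q-e$ times, and the value zero $q-e+eq$ times.
So the mean value is $e/q$.
\end{proof}

For $x,x'\in G_B$ define
\begin{equation}\label{eqn:Theta}
 \Theta_{x,x'}(h)=\frac12\sum_{t\in F^\times/(F^\times)^2}\;\sum_{\beta\in B}
 \rho(h)\Phi_{x,x'}(\beta,t).
\end{equation}
Only finitely many classes $t$ contribute, because the parities of all their
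valuations are prescribed. The sum is left invariant under $\SL_2(F)$ and under
$d(F^\times)$. The shape of $\Phi_\mba$ and Lemma~\ref{lem:local} then show that
$\Theta_{x,x'}\in\mathcal M_{\mathbf2+2\mbk}(\id N)$.

\begin{prop}\label{prop:brandt}
For $x,x'\in G_B$ we have
\[
 \pair{\Theta_{x,x'},g}=d_F\,h_F\,\frac{\pair{g,g}}{\pair{\varphi,\varphi}}\;
 \overline{\varphi_\omega(x)}\,\varphi_\omega(x').
\]
\end{prop}

\begin{proof}
The terms of \eqref{eqn:Theta} with $t\,\norm\beta=1$ correspond two-to-one to the
elements of $\Gamma_B$. Hence
\begin{equation}\label{eqn:whittaker}
 \Wh_{\Theta_{x,x'}}(h)=\sum_{\gamma\in\Gamma_B}
 \rho(h)\Phi_{x,x'}(\gamma,1/\norm\gamma).
\end{equation}
Take $h=d(\eta)$ and $\id m=\eta\id d$. The finite part of $\abs\eta$ is
$d_F/\norm(\id m)$. The finite part of $\beta\mapsto\Phi(\beta,\eta/\norm\beta)$
is the characteristic function $1_{\id m}$ of the image of $H_{\id m}$ in $G_B$.
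So, for $\id m$ prime to $\id N$,
\begin{equation}\label{eqn:brandt}
 A(\id m;\Theta_{x,x'})
 =d_F\sum_{\gamma\in\Gamma_B}1_{\id m}(x\gamma x'^{-1})\,
 \pair{P_\Delta\cdot\gamma,P_\Delta}
 =d_F\,(T_{\id m}e_x)(x')(\omega),
\end{equation}
where $e_x\in\mathcal M_\mbk(R,1)$ is given by
$e_x(x')=\sum_{\gamma\in\Gamma_B}1_{U_B}(x\gamma x'^{-1})\,P_\Delta\cdot\gamma$.
By \eqref{eqn:mass} we have $\pair{\varphi,e_x}=h_F\,\varphi_\omega(x)$.

The operators $T_{\id m}$ with $\id m$ prime to $\id N$ span a diagonalizable
algebra on $\mathcal M_{\mathbf2+2\mbk}(\id N)\oplus\mathcal M_\mbk(R,1)$, and
$\C g\oplus\C\varphi$ is one of its eigenspaces. So some linear combination $T_g$
of them acts as the orthogonal projection onto $\C g$ on the first summand and onto
$\C\varphi$ on the second. By \eqref{eqn:brandt},
\[
 \frac{\pair{\Theta_{x,x'},g}}{\pair{g,g}}=A(\OO;T_g\Theta_{x,x'})
 =d_F\,(T_ge_x)(x')(\omega)
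 =d_F\,\frac{\pair{e_x,\varphi}}{\pair{\varphi,\varphi}}\,\varphi_\omega(x').
 \qedhere
\]
\end{proof}

\begin{coro}\label{coro:sign}
For every $j\in J$ we have $\Pi(j)=\chi^l(\norm j)\,\Pi$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:local}(a), the Atkin--Lehner involution at $\id p$ sends
$\Theta_{x,x'}$ to $\inv(B\p)\,\Theta_{j\p x,x'}$. Pairing with $g$ for all
$x,x'$ gives
$\varphi_\omega(j\p x)=\inv(B\p)\,\varepsilon_g(\id p)\,\varphi_\omega(x)$. By
\eqref{eqn:inv} the sign equals $\chi^l(\norm j\p)$.
\end{proof}

\subsection*{Central values}

Let $\mathcal P\subseteq\GL_2(F)$ be the upper triangular subgroup. We take
representatives for $\mathcal P\backslash\GL_2(F)$ in $\SL_2(F)$.

\begin{thm}[Siegel--Weil formula for binary forms]\label{thm:SW}
Let $(V,Q)$ be a totally positive definite binary space over $F$. Let $\phi$ be a
Schwartz--Bruhat function on $V_\A$ whose archimedean part is a polynomial times
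$e^{-2\pi\Tr Q}$. Let $\sigma\in\SL_2(\A)$ and $\eta\in\hatx F$. The Eisenstein
series
\[
 \sum_{\gamma\in\mathcal P\backslash\GL_2(F)}
 \delta\bigl(\gamma\sigma\,d(\eta)\bigr)^s\,\rho(\gamma\sigma)\phi(0)
\]
converges for large $\operatorname{Re}s$, continues meromorphically, and is
regular at $s=0$. Its value there is twice the mean value of
$\sum_{y\in V}\rho(\sigma)\phi(ay)$ over $a\in\SO(V_\A)/\SO(V)$.
\end{thm}

This is the binary case of the main theorem of \cite{KR}; see also
\cite[Theorem 7.1]{GQT}. These references have $\eta=1$ and use the full
orthogonal group, and neither difference matters. Changing $\eta$ multiplies the
section by a holomorphic factor equal to $1$ at $s=0$. This point lies on the
unitary axis, where Eisenstein series have no poles, so the value is unchanged.
Also, every vector is fixed by a reflection. So the mean value over $\SO(V)$, being
a sum of orbital integrals, is already invariant under $\operatorname O(V_\A)$.

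\begin{prop}\label{prop:central}
We have
\[
 L_{l,D}(1/2,g)=\pair{g,g}\,d_F^{1/2}\,h_F\,
 \frac{c(\mbk)\,C(\id N)}{\norm(\cond\Delta)^{1/2}\,(-\Delta)^\mbk}\,
 \frac{\abs\Pi^2}{\pair{\varphi,\varphi}}.
\]
\end{prop}

\begin{proof}
For $a\in G_K$ let $\theta_a$ be the part of the series $\Theta_{a,1}$ with
$\beta\in K$. It is left invariant under $\mathcal P$. It depends only on the class
of $a$ modulo $U_K\Gamma_K$, because $K_\mba^\times$ fixes $P_\Delta$. Put
\[
 \theta=\int_{G_K/\Gamma_K}\Xi(a)\,\theta_a\,da,\qquad
 I_s(h)=\sum_{\gamma\in\mathcal P\backslash\GL_2(F)}
 \delta(\gamma h)^s\,\theta(\gamma h).
\]
We compute $\pair{I_0,g}$ in two ways.

\medskip
\emph{The period.} Every point of $\PGL_2(F)\backslash\PGL_2(\A)$ is represented
by some $h=\sigma\,d(\eta)$ as in Theorem~\ref{thm:SW}. For each $t$, the function
$\rho(d(\eta))\Phi_{a,1}(\,\cdot\,,t)$ is a finite sum of products
$\phi_1\otimes\phi_2$ relative to $B=K\oplus K^\perp$. Such a product contributes
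to $I_s(h)$ the theta series of $\phi_1$, which is invariant under $\SL_2(F)$,
times the Eisenstein series of $\phi_2$. So $I_s$ continues to $s=0$, with moderate
growth, and so does $\pair{I_s,g}$.

Conjugation by $a'\in K^\times$ is trivial on $K$ and is multiplication by
$a'/\bar a'$ on $K^\perp$. It identifies $K_\A^\times/\A^\times$ with
$\SO(K^\perp_\A)$. The archimedean part of this group fixes $\Phi_{a,1}$, and
$a'\in G_K$ turns $\Phi_{a,1}$ into $\Phi_{aa',a'}$. Theorem~\ref{thm:SW} therefore
gives
\[
 I_0=\frac2{v_K}\iint_{(G_K/\Gamma_K)^2}\Xi(a)\,\Theta_{aa',a'}\,da\,da'.
\]
By Proposition~\ref{prop:brandt},
\begin{equation}\label{eqn:first}
 \pair{I_0,g}=\frac{2\,d_F\,h_F}{v_K}\,
 \frac{\pair{g,g}}{\pair{\varphi,\varphi}}\,\abs\Pi^2.
\end{equation}

\medskip
\emph{The central value.} For large $\operatorname{Re}s$, we unfold the sum over
$\gamma$ and insert the Fourier expansion of the cusp form $g$. This gives
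\[
 \pair{I_s,g}=\int_{\A^\times}\int_{\mathcal K}\abs\eta^{s-1}\,
 \Wh_\theta(d(\eta)\kappa)\,\overline{\Wh_g(d(\eta)\kappa)}\,
 d\kappa\,d^\times\eta.
\]
As in \eqref{eqn:whittaker}, we have
$\Wh_\theta(h)=\int_{G_K}\Xi(a)\,\rho(h)\Phi(a,1/\norm a)\,da$, where $a$ has
archimedean component $1$.

The integrand does not depend on the components of $\kappa$ at the real places or
at the primes not dividing $\id N$. Let $r=v\p(\id N)>0$. By
Lemma~\ref{lem:local}(b), the component $\kappa\p$ multiplies $\Wh_\theta$ by
\[
 \mu_{\min(r,\,v\p(c))}
 =(1-\mu_{r-1})\,1_{U_0(\id p^r)}(\kappa\p)+\mu_{\min(r-1,\,v\p(c))}.
\]
The last term is right invariant under the local group $U_0(\id p^{r-1})$. It
contributes nothing, because $g$ is new and so its average over this group is zero.
Thus integrating over $\mathcal K$ amounts to setting $\kappa=1$ and multiplying by
$\mathcal E/C(\id N)$, where
$\mathcal E=\prod_{\id p\mid\id N}(1-\chi^\Delta(\id p)/\norm(\id p))$.

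The cosets of $U_K$ in the support of $1_{\id m}|_{G_K}$ correspond to the ideals
$\id A\subseteq\OO_K$ of relative norm $\id m$. Let $A(\id m;\Xi)$ be the sum of
$\Xi(\id A)$ over these ideals. For $\eta_\mba$ totally positive and
$\id m=\eta\id d$ we get
\[
 \Wh_\theta(d(\eta))=\abs\eta\,\pair{P_\Delta,P_\Delta}\,A(\id m;\Xi)\,
 \eta_\mba^\mbk\,e^{-2\pi\Tr\eta_\mba},
\]
and hence
\[
 \pair{I_s,g}=\frac{d_F^s\,\mathcal E\,\pair{P_\Delta,P_\Delta}}{C(\id N)}
 \prod_{\tau\in\mba}\frac{\Gamma(s+2k_\tau+1)}{(4\pi)^{s+2k_\tau+1}}\;
 \sum_{\id m}\frac{A(\id m;\Xi)\,A(\id m;g)}{\norm(\id m)^{s+1}}.
\]

The numbers $A(\id m;\Xi)$ are the Dirichlet coefficients of
$L^{\mathrm{fin}}(s,\chi^l)\,L^{\mathrm{fin}}(s,\chi^D)$. At each prime we use
Rankin's identity: the coefficientwise product of the power series
$\prod_{i=1}^2(1-\alpha_iX)^{-1}$ and $\prod_{i=1}^2(1-\beta_iX)^{-1}$ is
$(1-\alpha_1\alpha_2\beta_1\beta_2X^2)\prod_{i,i'}(1-\alpha_i\beta_{i'}X)^{-1}$.
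For the Euler factors of $g$, the product $\alpha_1\alpha_2$ is $\norm(\id p)$ if
$\id p\nmid\id N$ and $0$ otherwise. For those of $\Xi$ we have
$\beta_1\beta_2=\chi^\Delta(\id p)$. So the last sum over $\id m$ equals
\[
 L^{\mathrm{fin}}_{l,D}(s+1/2,g)\prod_{\id p\nmid\id N}
 \bigl(1-\chi^\Delta(\id p)\,\norm(\id p)^{-2s-1}\bigr).
\]
At $s=0$ the factor $\mathcal E$ supplies the missing primes, and we obtain
\begin{align}
 \pair{I_0,g}
 &=\frac{s_\mbk\,(-\Delta)^\mbk}{C(\id N)}
 \prod_{\tau\in\mba}\frac{(2k_\tau)!}{(4\pi)^{2k_\tau+1}}\;
 \frac{L^{\mathrm{fin}}_{l,D}(1/2,g)}{L^{\mathrm{fin}}(1,\chi^\Delta)}\notag\\
 &=\frac{(-\Delta)^\mbk}{c(\mbk)\,C(\id N)}\,
 \frac{(2\pi)^{[F:\Q]}}{L^{\mathrm{fin}}(1,\chi^\Delta)}\,L_{l,D}(1/2,g).
 \label{eqn:second}
\end{align}
The quotient of the class number formulas for $K$ and $F$ reads
\[
 L^{\mathrm{fin}}(1,\chi^\Delta)
 =\frac{(2\pi)^{[F:\Q]}\,v_K}{2\,d_F^{1/2}\,\norm(\cond\Delta)^{1/2}}.
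\]
Substituting this in \eqref{eqn:second} and comparing with \eqref{eqn:first}
finishes the proof.
\end{proof}

\section{Main theorem}\label{sect:main}

Keep $g$, $\varepsilon$, $(l,\id b)$, $u$ and $\varphi$ as in
Sect.~\ref{sect:quat}, and let $f$ be the cusp form of
Proposition~\ref{prop:modularity}. With the normalizations of
Sect.~\ref{sect:central}, put
\[
 c_g=\pair{g,g}\,\frac{d_F^{1/2}}{h_F}\,
 \frac{c(\mbk)\,C(\id N)}{2^{2\omega(\id N)}}.
\]

\begin{thm}\label{thm:main}
Let $D\in F^{-l}$ be of type $\varepsilon$, with $\cond D$ prime to
$\cond l\id N$, and let $(D,\id a)$ be the corresponding fundamental discriminant.
Put $\Delta=lD$ and $c_\Delta=\norm(\id a\id b^{-1})$. Then
\[
 L_{l,D}(1/2,g)=c_g\,\frac{c_\Delta}{(-\Delta)^{\mathbf{k+1/2}}}\,
 \frac{\abs{\lambda(-uD,\id a;f)}^2}{\pair{\varphi,\varphi}}.
\]
\end{thm}

\begin{proof}
Proposition~\ref{prop:special} and Corollary~\ref{coro:sign} give
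\[
 \norm(\id a)\,\lambda(-uD,\id a;f)=\pm\,2^{\omega(\id N)}\,h_F\,\Pi.
\]
By \eqref{eqn:cond} we have
$\norm(\cond\Delta)^{1/2}=(-\Delta)^{\mathbf{1/2}}\,\norm(\id a\id b)$. Substitute
both identities in Proposition~\ref{prop:central}.
\end{proof}

\section*{Epilogue}

We close by comparing constants with \cite[Theorem 7.1]{ST2}. That article takes
the normalizations of the $L$-function and of the Petersson norm from \cite{Xue}
without restating them. The ones fixed in Sect.~\ref{sect:central} lead to the same
expression for $c_g$. For $F=\Q$ and weight $2$, Proposition~\ref{prop:central}
agrees with \cite[Theorem 1.2]{CST}.

The value printed in \cite{ST2} for $c_\Delta$ is $m_K^2\,\norm(\id a\id b)$, where
$m_K\in\{1,2\}$ is the order of the kernel of $\cl(F)\to\cl(K)$. It agrees with
ours when $m_K=\norm(\id b)=1$. The two differences are slips, and neither appears
in \cite[Theorem B]{ST3}.

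First, replace $l$ by $\zeta^2l$ with $\zeta\in F^\times$. The central value does
not change, $\id b$ becomes $\zeta^{-1}\id b$, and by \eqref{eqn:coeff} the
coefficient is multiplied by $\pm\zeta^\mbk$. So whenever the central value is
nonzero, $c_\Delta$ must be multiplied by $\abs{\norm\zeta}$. This forces the
exponent of $\norm(\id b)$ to be $-1$, which is also what the last step of the
proof in \cite{ST2} yields.

Second, the factor $m_K^2$ comes from \cite[Proposition 3.5]{ST1}, whose proof
takes the order of $\Gamma_K\cap U_K$ to be $t_K$. This group maps onto the kernel
of $\cl(F)\to\cl(K)$, with kernel $\OO_K^\times/\OO^\times$. Its order is therefore
$m_K\,t_K$, and with this value the factor $m_K^2$ cancels.

\end{document}
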